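\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title{Small sets not determined by their X-rays:\\ cubic bounds and the real case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\mathbb{K}\in\{\mathbb{R},\mathbb{Z}\}$ and $m\geq d\geq2$, let $\psi_{\mathbb{K}^d}(m)$ be the least size of two different sets in $\mathbb{K}^d$ with equal X-rays in $m$ directions spanning $\mathbb{R}^d$. Alpers and Larman proved $\psi_{\mathbb{K}^d}(m)=O(m^{d+1+\varepsilon})$, and Alpers recently lowered the exponent to $3+\varepsilon$. We settle the real case by showing $\psi_{\mathbb{R}^d}(m)=2^{d-2}(m-d+2)$. In the lattice case we prove $\psi_{\mathbb{Z}^d}(m)\leq(2^{d-2}/27+o(1))\,m^3(\log_2m)^2$, and we improve the best known lower bound by the factor $2^{d-2}$. The order of $\psi_{\mathbb{Z}^d}$ remains open, but we show that the exponent is exactly $3$ for sets that stay undetermined when a fixed proportion of their points is removed. In particular, any $n^{1/3+o(1)}$ directions determine almost all $n$-point subsets of an arbitrary finite set of at least $2n$ points, and the exponent $1/3$ is best possible.
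\end{abstract}

\section{Introduction}
How many X-rays are needed to identify a finite set? R\'enyi~\cite{renyi} and Heppes~\cite{heppes} showed that $n+1$ directions always suffice for $n$ points. For generic directions in the plane far fewer are enough~\cite{mps}. The worst case for lattice sets is not well understood; see \cite[Problem~1]{ag}.

We first fix the terminology. Let $\mathbb{K}\in\{\mathbb{R},\mathbb{Z}\}$, and let $S\subseteq\mathbb{R}^d$ be a set of $m$ \emph{directions}, by which we always mean pairwise linearly independent vectors. An \emph{$S$-line} is a line parallel to one of them. Two finite sets have \emph{equal X-rays} if each $S$-line contains equally many points of both. A finite subset of $\mathbb{K}^d$ is \emph{determined} if no other finite subset of $\mathbb{K}^d$ has the same X-rays. A \emph{switching component} of \emph{size} $n$ is a pair $(A,B)$ of disjoint $n$-point sets, $n\geq1$, with equal X-rays. For $m\geq d\geq2$, let $\psi_{\mathbb{K}^d}(m)$ be the least size of a switching component in $\mathbb{K}^d$, taken over all sets of $m$ directions that span $\mathbb{R}^d$. This is also the least size of a set that is not determined.

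Regular polygons show that $\psi_{\mathbb{R}^2}(m)=m$. Alpers and Larman \cite[Thm.~3.3]{al} found the first polynomial bound in the remaining cases, namely $\psi_{\mathbb{K}^d}(m)=O(m^{d+1+\varepsilon})$. The best asymptotic bounds known to us are due to Alpers \cite[Thm.~1.1 and Rem.~6.2]{alpers}:
\begin{equation}\label{eq:known}
m^2/9-O(m\log m)\leq\psi_{\mathbb{Z}^d}(m)\leq C_\varepsilon2^{d-2}(m-d+2)^{3+\varepsilon}.
\end{equation}
The values of $\psi_{\mathbb{Z}^2}(m)$ are known for $m\leq7$; see~\cite{sato}.

We determine $\psi_{\mathbb{R}^d}(m)$ for all $m$ and $d$ (Cor.~\ref{cor:real}), and for fixed $d$ we replace \eqref{eq:known} by
\[
\Bigl(\frac{2^{d-2}}{9}-o(1)\Bigr)m^2\leq\psi_{\mathbb{Z}^d}(m)\leq\Bigl(\frac{2^{d-2}}{27}+o(1)\Bigr)m^3(\log_2m)^2
\]
(Thms.~\ref{thm:lattice} and~\ref{thm:main}). The upper bound refines the pigeonhole argument of~\cite{al}. A careful choice of the grid size there already turns $m^\varepsilon$ into a large multiple of $\log^2m$; the constant comes from a sharper count. The lower bound rests on a $d$-dimensional version of the $2$-adic method of~\cite{alpers}.

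One would like to know whether $\psi_{\mathbb{Z}^d}(m)=m^{3+o(1)}$. We do not settle this, but we prove its stable version. For $0\leq\delta<1$, let $\psi_{\mathbb{K}^d}(m,\delta)$ be the least $n$ such that, for some $m$ spanning directions, some $n$-point set in $\mathbb{K}^d$ has no determined subset of $\lfloor(1-\delta)n\rfloor$ or more points. Thus $\psi_{\mathbb{K}^d}(m,0)=\psi_{\mathbb{K}^d}(m)$. By Thms.~\ref{thm:stable} and~\ref{thm:stableupper}, for every fixed $\delta\in(0,1)$ and $d$ there are $c,C>0$ with
\begin{equation}\label{eq:stable}
c\,m^3/\log^5m\leq\psi_{\mathbb{K}^d}(m,\delta)\leq C\,m^3\log^2m
\end{equation}
for large $m$. The lower bound in \eqref{eq:stable} is the main new argument of this paper. It shows that a switching component of subcubic size can be recovered from a small sample of its points by majority votes, so that there are only few such components. In Sect.~\ref{sect:consequences} we deduce an average-case form of R\'enyi's theorem with the optimal exponent.

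In what follows, $\log$ denotes the logarithm to base $2$, and $[t]=\{1,\dots,t\}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and put $\sgn0=0$. For $\alpha\in\mathbb{N}_0^d$ we use the multi-index notation $|\alpha|$, $p^\alpha$ and $\binom{q}{\alpha}$. Unless stated otherwise, asymptotic notation refers to $m\to\infty$ with $d$ fixed.

\section{Lower bounds}\label{sect:lower}
If $(A,B)$ is a switching component, then every $S$-line through a point of one of the two sets contains a point of the other. In particular, the size is at least $m$. We begin by sharpening this.

\begin{thm}\label{thm:regions}
For all $m\geq d\geq2$ we have $\psi_{\mathbb{K}^d}(m)\geq2^{d-2}(m-d+2)$.
\end{thm}
\begin{proof}
Let $(A,B)$ be a switching component of size $n$. For $p\in A\cup B$, let $U_p$ be the convex set of all $u\in\mathbb{R}^d$ for which $p$ is the only maximizer of $\langle u,\cdot\rangle$ on $A\cup B$. For $s\in S$, the line $p+\mathbb{R}s$ contains a second point of $A\cup B$, so $U_p$ misses the hyperplane $s^\perp$. Hence $U_p$ meets at most one region of the arrangement $\{s^\perp:s\in S\}$. The union of the $U_p$ is dense in $\mathbb{R}^d$, so there are at most $2n$ regions.

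The rest is a classical count (cf.~\cite{shannon}). The hyperplanes of $d$ linearly independent directions create $2^d$ regions. Each further hyperplane is cut by these into at least $2^{d-1}$ pieces, and so adds at least $2^{d-1}$ regions. Thus $2n\geq2^d+(m-d)2^{d-1}$.
\end{proof}

In the lattice, directions that are spread over all $d$ dimensions force much larger switching components. The three steps of the next proof follow the planar argument of Alpers~\cite{alpers}.

\begin{lem}\label{lem:bases}
Let $d\geq2$ be fixed and let $b$ be large. If $S$ contains $b$ pairwise disjoint bases of $\mathbb{R}^d$, then the size $n$ of any switching component in $\mathbb{Z}^d$ satisfies $2n\geq(b/2^{d+1})^d$.
\end{lem}
\begin{proof}
Let $(A,B)$ be the component. We may assume that $n\leq b^d$ and that $S$ is the union of the $b$ bases. Each direction is parallel to a difference of lattice points, so we may take $S\subseteq\mathbb{Q}^d$. Let $\nu$ be the $2$-adic valuation, extended to vectors by taking the minimum over the coordinates.

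\emph{Choice of coordinates.} For $M\in\mathrm{GL}_d(\mathbb{Q})$ consider the integer
\[
\Phi(M)=\sum_{s\in S}\nu(Ms)-b\,\nu(\det M).
\]
Every basis $s_1,\dots,s_d$ satisfies $\sum_j\nu(Ms_j)\leq\nu(\det M)+\nu(\det(s_1,\dots,s_d))$, so $\Phi$ attains a maximum. Apply a maximizing matrix to $S$, $A$ and $B$, and rescale the directions to primitive integer vectors. Now $A,B\subseteq\mathbb{Q}^d$, and $\Phi(M)\leq0$ for all $M$. This persists under $\mathrm{GL}_d(\mathbb{Z})$, which maps onto $\mathrm{GL}_d(\mathbb{F}_2)$.

Taking $M=\mathrm{diag}(\frac12,1,\dots,1)$ shows that at least $b$ directions have odd first coordinate. By the invariance just noted, at least $b$ directions lie modulo $2$ outside any given hyperplane of $\mathbb{F}_2^d$. We can therefore choose, one vector at a time, a basis of $\mathbb{F}_2^d$ in which each vector is the reduction of at least $a=\lceil b/2^d\rceil$ directions. We may assume that it is the standard basis $e_1,\dots,e_d$. For each $j$ select $a$ directions congruent to $e_j$, and let $\Pi(u)$ be the product of the $da$ corresponding forms $\langle s,u\rangle$. Then $\Pi\equiv(u_1\cdots u_d)^a\pmod2$, and the coefficient of $u^\alpha$ in $\Pi$ has valuation at least $a-\alpha_j$ for every $j$.

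\emph{Moments.} Put $h_\alpha=\sum_{p\in A}p^\alpha-\sum_{p\in B}p^\alpha$, and let $q$ be the least value of $|\alpha|$ with $h_\alpha\neq0$. Some product of $2n-1$ affine functions vanishes at all but exactly one point of $A\cup B$, so $q$ exists and $q<2n$. The nonzero form
\[
Q(u)=\sum_{p\in A}\langle p,u\rangle^q-\sum_{p\in B}\langle p,u\rangle^q=\sum_{|\alpha|=q}\binom{q}{\alpha}h_\alpha u^\alpha
\]
vanishes on $s^\perp$ for every $s\in S$, and hence is divisible by $\Pi$. Multiply $Q$ and all $h_\alpha$ by a common rational number so that $Q/\Pi$ has coprime integer coefficients. Then $Q$ has an odd coefficient, and
\[
\nu\Bigl(\binom{q}{\alpha}h_\alpha\Bigr)\geq a-\alpha_j\qquad(|\alpha|=q,\ j\in[d]).
\]
Among the indices with $|\alpha|=q$ that minimize $\nu(h_\alpha)$, let $\gamma$ be the lexicographically first. The odd coefficient gives $\nu(h_\gamma)\leq0$, and Legendre's formula gives $\nu\bigl(\binom{q}{\gamma}\bigr)\leq d\log q$. For large $b$ it follows that
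\[
\gamma_j\geq a-d\log(2b^d)\geq b/2^{d+1}\qquad(j\in[d]).
\]

\emph{Rank.} Consider the matrix $(h_{\gamma+\alpha-\beta})$, where $0\leq\alpha,\beta\leq\gamma$ coordinatewise. It is a linear combination of the $2n$ matrices $(p^\alpha p^{\gamma-\beta})$, so its rank is at most $2n$. A permutation $\pi$ contributes $\pm\prod_\alpha h_{\gamma+\alpha-\pi(\alpha)}$ to its determinant. The indices in this product have average degree $q$, so the product is zero unless all of them have degree $q$. If $\pi$ is not the identity, then one of the indices precedes $\gamma$ lexicographically. The identity therefore gives the unique term of least valuation, and the matrix is nonsingular. Hence $2n\geq\prod_j(\gamma_j+1)$.
\end{proof}

\begin{thm}\label{thm:lattice}
For every $d\geq2$ we have $\psi_{\mathbb{Z}^d}(m)\geq(2^{d-2}/9-o(1))m^2$.
\end{thm}
\begin{proof}
We use induction on $d$, the case $d=2$ being contained in \eqref{eq:known}. Let $d\geq3$, let $(A,B)$ be a switching component of size $n$ for a spanning set $S\subseteq\mathbb{Z}^d$, and choose a maximal family of $b$ disjoint bases in $S$. If $b\geq m^{3/4}$, then $n$ is at least of order $m^{9/4}$ by Lem.~\ref{lem:bases}.

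Otherwise, since the unused directions do not span $\mathbb{R}^d$, there is a hyperplane $H$ spanned by $S\cap H$ with $|S\cap H|\geq m-dm^{3/4}$. Some direction lies outside $H$, so $A\cup B$ meets at least two translates of $H$. In each of them $(A,B)$ induces a switching component for $S\cap H$. As $H\cap\mathbb{Z}^d\cong\mathbb{Z}^{d-1}$, we obtain $n\geq2\psi_{\mathbb{Z}^{d-1}}(|S\cap H|)$.
\end{proof}

We turn to the cubic bound. The Szemer\'edi--Trotter theorem~\cite{st} states that $x$ points and $l$ lines in the plane have at most $C(x^{2/3}l^{2/3}+x+l)$ incidences, where $C\geq1$ is absolute. By generic projection it holds in $\mathbb{R}^d$. Let $X\subseteq\mathbb{R}^d$ be finite, and let $I_k(X)$ be the number of incidences between $X$ and the lines containing more than $k$ of its points. There are at most $I_k(X)/k$ such lines. Inserting this into the theorem gives, with $C_0=(4C)^3$,
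\begin{equation}\label{eq:st}
I_k(X)\leq C_0\bigl(|X|^2/k^2+|X|\bigr)\qquad\text{for }k\geq C_0.
\end{equation}

The next lemma counts switching components by encoding each in a few of its points. The general idea of counting objects through small subsets is familiar from the work of Kleitman and Winston~\cite{kw}.

\begin{lem}\label{lem:count}
There are absolute constants $c_0\in(0,1)$ and $m_0$ with the following property. Let $S\subseteq\mathbb{R}^d$ be a set of $m\geq m_0$ directions, let $m^{-1/3}\leq\delta\leq1$, and let $\Gamma\subseteq\mathbb{R}^d$ have at most $m^6$ points. If $w\leq c_0\delta^3m^3/\log^5m$, then $\Gamma$ contains at most $2^{\delta w}$ switching components of size $w$.
\end{lem}
\begin{proof}
Set
\[
\rho=\frac{\delta}{35\log m},\qquad k=\frac{\rho m}{144^2\log m},\qquad\tau=4\sqrt{m\log m},\qquad c_0=\frac{1}{16\cdot35^3\cdot144^4\,C_0}.
\]
The hypothesis on $w$ then reads $w\leq\rho mk^2/(16C_0)$. For large $m$ we have $\rho k\geq1$, $k\geq C_0$ and $\rho m\geq8C_0$, uniformly in $\delta$.

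Let $(A,B)$ be a switching component of size $w$ in $\Gamma$, and put $X=A\cup B$. Call a line \emph{light} if it contains at most $k$ points of $X$. Let $E$ be the set of points of $X$ that lie on fewer than $m/2$ light $S$-lines. By \eqref{eq:st},
\[
|E|\leq\frac{2C_0}{m}\Bigl(\frac{4w^2}{k^2}+2w\Bigr)\leq\rho w.
\]

Form $R\subseteq X$ by selecting each point independently with probability $\rho$. For $p\in\Gamma$ and $s\in S$ let $\ell_{p,s}=(p+\mathbb{R}s)\setminus\{p\}$, and define
\[
T(p)=\sum_{s\in S}\sgn\bigl(|R\cap A\cap\ell_{p,s}|-|R\cap B\cap\ell_{p,s}|\bigr).
\]
For fixed $p$ the sets $\ell_{p,s}$ are disjoint, so the $m$ summands are independent. If $p\notin X$, then each $\ell_{p,s}$ contains equally many points of $A$ and $B$, and $\mathbb{E}T(p)=0$ by symmetry.

Now let $p\in B$. Then $\ell_{p,s}$ contains $a$ points of $A$ and $a-1$ points of $B$ for some $a\geq1$. The corresponding summand is distributed as $\sgn(U-U'+Y)$ with independent $U,U',Y$, where $U$ and $U'$ are binomial with parameters $a-1$ and $\rho$, and $Y\in\{0,1\}$ has mean $\rho$. Since $U-U'$ is symmetric, the expectation of the summand is
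\[
\rho\,\mathbb{E}\bigl(\sgn(U-U'+1)-\sgn(U-U')\bigr)\geq\rho\,\mathbb{P}(U=U')\geq0.
\]
If the line is light, then $U$ has variance at most $\rho k$. By Chebyshev's inequality, $U$ lies with probability at least $3/4$ in a fixed set of at most $4\sqrt{\rho k}+1\leq5\sqrt{\rho k}$ integers. The Cauchy--Schwarz inequality then gives
\[
\mathbb{P}(U=U')=\sum_j\mathbb{P}(U=j)^2\geq\frac{(3/4)^2}{5\sqrt{\rho k}}\geq\frac{1}{9\sqrt{\rho k}}.
\]
Hence $\mathbb{E}T(p)\geq\frac{m}{18}\sqrt{\rho/k}=2\tau$ for $p\in B\setminus E$. In the same way, $\mathbb{E}T(p)\leq-2\tau$ for $p\in A\setminus E$.

Hoeffding's inequality~\cite{hoeffding} for $m$ independent variables in $[-1,1]$ gives
\[
\mathbb{P}\bigl(|T(p)-\mathbb{E}T(p)|\geq\tau\bigr)\leq2e^{-\tau^2/(2m)}\leq2m^{-8}.
\]
By Markov's inequality, $|R|\leq4\rho w$ with probability at least $1/2$. As $|\Gamma|\leq m^6$, we can fix $R$ such that $|R|\leq4\rho w$ and $|T(p)-\mathbb{E}T(p)|<\tau$ for all $p\in\Gamma$. For every $p\in\Gamma\setminus E$ we then have
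\[
p\in A\iff T(p)<-\tau,\qquad\qquad p\in B\iff T(p)>\tau.
\]

The function $T$ depends only on $R\cap A$ and $R\cap B$. Thus $(A,B)$ can be recovered from the four sets $R\cap A$, $R\cap B$, $E\cap A$ and $E\cap B$, whose sizes sum to at most $5\rho w$. The number of such quadruples of subsets of $\Gamma$ is at most $(4m^6+1)^{5\rho w}\leq m^{35\rho w}=2^{\delta w}$.
\end{proof}

\begin{thm}\label{thm:stable}
Let $S\subseteq\mathbb{R}^d$ be a set of $m\geq m_0$ directions, let $m^{-1/3}\leq\delta<1$, and let $F\subseteq\mathbb{R}^d$ have $n\leq c_0\delta^3m^3/\log^5m$ points. For every integer $0\leq k\leq(1-\delta)n$, the proportion of $k$-point subsets of $F$ that are not determined in $\mathbb{R}^d$ is at most $m^3(2/e)^{\delta m}$. In particular, for large $m$,
\[
\psi_{\mathbb{K}^d}(m,\delta)>c_0\,\delta^3m^3/\log^5m.
\]
\end{thm}
\begin{proof}
Fix two directions $s_1,s_2\in S$, and let $\Gamma$ consist of the points $p$ for which both $p+\mathbb{R}s_1$ and $p+\mathbb{R}s_2$ meet $F$. Then $|\Gamma|\leq n^2\leq m^6$, and $\Gamma$ contains every set that has the same X-rays as some subset of $F$.

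Let $F_1$ be a uniformly random $k$-point subset of $F$. If $F_2\neq F_1$ has the same X-rays, then $(A,B)=(F_1\setminus F_2,F_2\setminus F_1)$ is a switching component in $\Gamma$ of some size $w$ with $m\leq w\leq n$, and $A\subseteq F_1$. A given $w$-point set lies in $F_1$ with probability at most $(k/n)^w\leq e^{-\delta w}$. By Lem.~\ref{lem:count}, the probability that $F_1$ is not determined is at most
\[
\sum_{w=m}^n2^{\delta w}e^{-\delta w}\leq m^3(2/e)^{\delta m}.
\]
Since $\delta m\geq m^{2/3}$, this is less than $1$ for large $m$. The choice $k=\lfloor(1-\delta)n\rfloor$ gives the last assertion.
\end{proof}

\section{Upper bounds}\label{sect:upper}
We first give a criterion for a finite set to contain a small switching component, and then apply it to the lattice points of a disc. The criterion combines a second moment count, as used for coin weighing by Erd\H{o}s and R\'enyi~\cite{er}, with Plotkin's averaging argument~\cite{plotkin}.

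\begin{lem}\label{lem:criterion}
Let $S$ be a set of $m$ directions, and let $G$ be an $N$-point set met by at most $l$ $S$-lines, where $l\leq mN$. If
\[
N(26mN/l)^{l/2}<2^{N-1},
\]
then $G$ contains a switching component of size at most $(N+1)/4$.
\end{lem}
\begin{proof}
Let $\ell_1,\dots,\ell_j$ be the $S$-lines meeting $G$. Record the X-rays of $F\subseteq G$ in the vector $z(F)\in\mathbb{R}^j$ with entries $|F\cap\ell_i|-|G\cap\ell_i|/2$. These vectors lie in a translate of $\mathbb{Z}^j$. The mean of $\|z(F)\|^2$ over all $F\subseteq G$ is $\sum_i|G\cap\ell_i|/4=mN/4$, so at least $2^{N-1}$ subsets satisfy $\|z(F)\|^2\leq mN/2$.

The open unit cubes centered at the different vectors arising from these subsets are disjoint. They lie in a ball of radius $\sqrt{mN/2}+\sqrt{j}/2\leq\sqrt{3mN/2}$. The unit ball in $\mathbb{R}^j$ has volume at most $(2\pi e/j)^{j/2}$, so the number of these vectors is at most
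\[
(26mN/j)^{j/2}\leq(26mN/l)^{l/2};
\]
here we used that the left side increases with $j$ for $j\leq mN$.

Consequently, some $N+1$ different subsets have equal X-rays. Each point of $G$ lies in the symmetric difference of at most $(N+1)^2/4$ of the $N(N+1)/2$ pairs of these subsets. Some pair $F,F'$ thus has a symmetric difference of at most $(N+1)/2$ points, and $(F\setminus F',F'\setminus F)$ is the desired component.
\end{proof}

\begin{lem}\label{lem:disc}
Fix $\lambda>0$. Define $r>0$ by $\pi r^2=\lambda^2m^3\log^2m$, and let $D=\{p\in\mathbb{Z}^2:\|p\|\leq r\}$. Then $|D|=(\lambda^2+o(1))m^3\log^2m$, and there is a set $S\subseteq\mathbb{Z}^2$ of $m$ directions such that $D$ is met by at most
\[
l=\Bigl(\frac{4\lambda}{\sqrt{27}}+o(1)\Bigr)m^3\log m
\]
$S$-lines.
\end{lem}
\begin{proof}
The first claim holds because $|D|\sim\pi r^2$. List the primitive vectors $s_1,s_2,\dots$ of $\mathbb{Z}^2$ by increasing length, taking one from each pair $\pm s$, and let $S=\{s_1,\dots,s_m\}$. Primitive vectors have density $6/\pi^2$, so the list has $(3/\pi+o(1))x^2$ members of length at most $x$ as $x\to\infty$. Thus $\|s_i\|\sim\sqrt{\pi i/3}$.

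The lines parallel to $s=(\sigma_1,\sigma_2)$ are the level sets of $\sigma_2\xi_1-\sigma_1\xi_2$. On $D$ this function takes integer values of modulus at most $r\|s\|$. The number of $S$-lines meeting $D$ is therefore at most
\[
\sum_{i=1}^m\bigl(2r\|s_i\|+1\bigr)\sim\frac43\sqrt{\frac{\pi}{3}}\;rm^{3/2}=\frac{4\lambda}{\sqrt{27}}\,m^3\log m.\qedhere
\]
\end{proof}

To pass to higher dimensions we use the standard doubling construction, as in \cite[Rem.~6.2]{alpers}. If $(A,B)$ is a switching component in $\mathbb{K}^{d-1}$, then the sets $(A\times\{0\})\cup(B\times\{1\})$ and $(B\times\{0\})\cup(A\times\{1\})$ form one in $\mathbb{K}^d$ for the old directions together with $e_d$. Hence
\begin{equation}\label{eq:doubling}
\psi_{\mathbb{K}^d}(m)\leq2^{d-2}\psi_{\mathbb{K}^2}(m-d+2).
\end{equation}

\begin{thm}\label{thm:main}
For every $d\geq2$ we have $\psi_{\mathbb{Z}^d}(m)\leq\bigl(2^{d-2}/27+o(1)\bigr)m^3\log^2m$.
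\end{thm}
\begin{proof}
By \eqref{eq:doubling} it suffices to treat $d=2$. Fix $\lambda>2/\sqrt{27}$, take $D$, $S$ and $l$ from Lem.~\ref{lem:disc}, and put $N=|D|$. The quotient $mN/l$ has order $m\log m$, so
\[
\frac l2\log\frac{26mN}{l}=\Bigl(\frac{2\lambda}{\sqrt{27}}+o(1)\Bigr)m^3\log^2m=\Bigl(\frac{2}{\lambda\sqrt{27}}+o(1)\Bigr)N.
\]
Thus Lem.~\ref{lem:criterion} applies for large $m$ and gives $\psi_{\mathbb{Z}^2}(m)\leq(\lambda^2/4+o(1))m^3\log^2m$. Now let $\lambda$ decrease to $2/\sqrt{27}$.
\end{proof}

At the cost of a larger constant, the failure of uniqueness can be made stable.

\begin{thm}\label{thm:stableupper}
For every $d\geq2$ and $0\leq\delta<1$ we have $\psi_{\mathbb{K}^d}(m,\delta)=O(m^3\log^2m)$.
\end{thm}
\begin{proof}
It suffices to treat $\mathbb{K}=\mathbb{Z}$. Put $\eta=1-\delta$, and fix $\lambda>0$ and $t\in\mathbb{N}$ such that
\[
\frac3\lambda+\frac{(d-2)\log(t+1)}{t}\leq\frac\eta4.
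\]
With $D$ from Lem.~\ref{lem:disc}, let $G=D\times[t]^{d-2}$ and $N=|G|=O(m^3\log^2m)$. We use $m-d+2$ of the planar directions from that lemma, together with $e_3,\dots,e_d$.

For large $m$, at most $\lambda t^{d-2}m^3\log m$ lines in the planar directions meet $G$, each in fewer than $m^2$ points. Subsets of $G$ therefore have at most $2^{3N/\lambda}$ different tuples of X-rays in these directions. In the other directions they have at most $(t+1)^{(d-2)N/t}$. Hence at most $2^{\eta N/4}$ subsets of $G$ are determined.

Choose $F\subseteq G$ uniformly at random. The probability that $F$ contains a determined set of at least $\lfloor\eta N/2\rfloor$ points is at most $2^{\eta N/4-\lfloor\eta N/2\rfloor}$, which is less than $1/2$ for large $m$. With probability at least $1/2$ we have $|F|\geq N/2$. So some $F$ has no determined subset of $\lfloor\eta|F|\rfloor$ or more points.
\end{proof}

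\section{Remarks and consequences}\label{sect:consequences}
The alternate vertices of a regular $2k$-gon give $\psi_{\mathbb{R}^2}(k)\leq k$, and $\psi_{\mathbb{Z}^2}(k)=k$ holds for $k\in\{2,3,4,6\}$ \cite[Sect.~2]{al}. In these cases \eqref{eq:doubling} meets the bound of Thm.~\ref{thm:regions}, which proves the following.

\begin{cor}\label{cor:real}
For all $m\geq d\geq2$ we have
\[
\psi_{\mathbb{R}^d}(m)=2^{d-2}(m-d+2).
\]
The same formula holds for $\psi_{\mathbb{Z}^d}(m)$ if $m-d\in\{0,1,2,4\}$.
\end{cor}

To determine every $n$-point set, R\'enyi's theorem asks for $n+1$ directions, and in the lattice $(3+o(1))\sqrt n$ directions suffice \cite[Cor.~5.1]{alpers}. For typical sets we obtain the exponent $1/3$.

\begin{cor}\label{cor:renyi}
There is an absolute constant $C_1$ with the following property. Let $G\subseteq\mathbb{R}^d$ be any finite set of at least $2n$ points, and let $S$ be any set of at least $C_1n^{1/3}\log^{5/3}n$ directions. Then the proportion of $n$-point subsets of $G$ that are determined in $\mathbb{R}^d$ tends to $1$ as $n\to\infty$, uniformly in $d$, $G$ and $S$. The exponent $1/3$ cannot be lowered, even for $G\subseteq\mathbb{Z}^2$.
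\end{cor}
\begin{proof}
A uniformly random $n$-point subset of $G$ can be chosen by first choosing a random $2n$-point subset $F$ and then a random $n$-point subset of $F$. For $C_1=(16/c_0)^{1/3}$ and large $n$ we have $2n\leq c_0m^3/(8\log^5m)$, where $m=|S|$. So Thm.~\ref{thm:stable} applies to every $F$ with $\delta=1/2$.

For the last claim, take the set $G$ from the proof of Thm.~\ref{thm:stableupper} with $d=2$ and $\delta=0$, and let $n=\lfloor N/2\rfloor$. Then $m=n^{1/3-o(1)}$. There are at least $2^N/(N+1)$ subsets of size $n$, and at most $2^{N/4}$ of them are determined.
\end{proof}

\begin{rema}
The count in \cite{al} shows that almost all subsets of a given size in a grid are not determined. By Cor.~\ref{cor:renyi}, no argument with this conclusion can give $\psi_{\mathbb{Z}^d}(m)=O(m^{3-\varepsilon})$, whatever finite set replaces the grid and whatever directions are used. On the other hand, Thm.~\ref{thm:stable} holds over $\mathbb{R}$, where $\psi_{\mathbb{R}^d}$ is linear in $m$. A cubic lower bound for $\psi_{\mathbb{Z}^d}$ itself would therefore require an arithmetic ingredient.
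\end{rema}

\begin{rema}
All but $d-2$ of the directions behind Thm.~\ref{thm:main} lie in a plane. For $d\geq4$ some degeneracy is unavoidable. Indeed, if no hyperplane contains more than half of the directions, then $S$ contains at least $m/(2d)$ disjoint bases, and by Lem.~\ref{lem:bases} every switching component in $\mathbb{Z}^d$ has size at least of order $m^d$.
\end{rema}

\begin{rema}
Two different sets in $\mathbb{Z}^2$ with equal X-rays in $k+1$ directions solve the two-dimensional Prouhet--Tarry--Escott problem of degree $k$ \cite[Thm.~8]{at}. Thm.~\ref{thm:main} gives solutions of this geometric kind of size at most $(1/27+o(1))k^3\log^2k$, in place of the bound $O(k^{3+\varepsilon})$ of \cite[Cor.~4.2]{al}.
\end{rema}

\end{document}
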